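# A short proof of the motivic filtration theorem for logarithmic THH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binda, Lundemo, Park and Østvær constructed motivic filtrations on logarithmic THH, TC⁻, TP and TC, with graded pieces given by Nygaard-completed log prismatic cohomology. We give a simpler proof of their theorem in full generality. Evenness follows from a retraction. All the required descent statements follow from the exactness of the Amitsur complex, because $B$ and $\mathrm{HH}(B/A)$ map to each other as $A$-algebras. The argument also simplifies the non-logarithmic case.

## 1. The theorem

### Conventions

Fix a prime $p$. In a pre-log ring $X=(A,M)$ or $Y=(B,N)$, the monoid is integral and written additively, and the ring is $p$-complete with bounded $p^\infty$-torsion. A ring on its own carries the trivial monoid.

THH, modules, tensor products, cotangent complexes and exterior powers are **derived and $p$-completed**. Degrees are homological. An $A$-module $V$ is *flat* if $V\otimes_AA/pA$ is a flat $A/pA$-module in degree $0$. *Faithfully flat* and *Tor-amplitude in $[0,1]$* are likewise tested on $V\otimes_AA/pA$.

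Rognes' logarithmic THH [Rog] is the connective $\mathbb E_\infty$-ring with $S^1$-action
$$T(X)=\mathrm{THH}(A)\otimes_{\mathrm{THH}(\mathbb S[M])}\mathbb S[B^{\rm rep}M],\qquad B^{\rm rep}M=M\times_{M^{\rm gp}}B^{\rm cy}M^{\rm gp}.\tag{1}$$
Forgetting the action, there is a natural equivalence $B^{\rm rep}M\simeq M\times BM^{\rm gp}$. There are also natural ring maps $A\to T(X)\to\pi_0T(X)=A$ whose composite is the identity.

Put $\mathrm{TC}^-=T^{hS^1}$ and $\mathrm{TP}=T^{tS^1}$. By definition, TC is the fibre of $\varphi_p-\mathrm{can}\colon\mathrm{TC}^-\to\mathrm{TP}$. We use nothing about the cyclotomic Frobenius $\varphi_p$ except its naturality. Relative log Hochschild homology is
$$\mathrm{HH}(Y/X)=A\otimes_{T(X)}T(Y).$$

Gabber's cotangent complex $L_X=L_{X/\mathbb Z_p}$ is the pushout of
$$L_A\longleftarrow A\otimes_{\mathbb Z[M]}L_{\mathbb Z[M]}\longrightarrow A\otimes_{\mathbb Z}M^{\rm gp},\tag{2}$$
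and $L_{Y/X}$ is the cofibre of $B\otimes_AL_X\to L_Y$. See [Ols, §8] and [BLPØ1, §3].

### The site

We use the definitions of [BLPØ2].

- $X$ is *quasisyntomic* if $L_X$ has Tor-amplitude in $[0,1]$.
- A map $X\to Y$ is *quasisyntomic* if $M\to N$ is integral, $A\to B$ is flat, and $L_{Y/X}$ has Tor-amplitude in $[0,1]$. It is a *cover* if moreover $A\to B$ is faithfully flat.
- $X$ is *semiperfect* if Frobenius is surjective on $A/pA$ and $pM=M$.
- $X$ is *quasiregular semiperfectoid* if it is quasisyntomic and semiperfect, and $A$ receives a map from a perfectoid ring.

Let $\mathcal C$ be the category of quasisyntomic pre-log rings, with the usual cardinality bound. One may equally take those under a fixed quasisyntomic $X_0$, or those that are quasisyntomic over $X_0$. The proof is the same in all three cases. Let $\mathcal B\subset\mathcal C$ be the full subcategory of quasiregular semiperfectoid objects.

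For a functor $G$ from $\mathcal C$ to spectra, $R\Gamma(X,G)$ is the value at $X$ of its sheafification. Define
$$\widehat\Delta_X=R\Gamma(X,\pi_0\mathrm{TC}^-),\qquad\widehat\Delta_X\{1\}=R\Gamma(X,\pi_2\mathrm{TP}).$$
The homotopy fixed point and Tate spectral sequences give these their *Nygaard filtrations* $\mathcal N^{\ge j}$, with graded pieces $\mathcal N^j$. As in [BMS, Theorem 1.12], the Breuil–Kisin twist $\widehat\Delta_X\{n\}$ is the $n$th tensor power of $\widehat\Delta_X\{1\}$ in complete filtered $\widehat\Delta_X$-modules. We prove the required invertibility in §7.

**Theorem** ([BLPØ2, Theorem 1.8]). *Let $X$ be quasisyntomic, and let $F$ be $T$, $\mathrm{TC}^-$ or $\mathrm{TP}$.*

1. *$F$ is locally even. More precisely, every object of $\mathcal C$ has a cover by an object of $\mathcal B$, and $F$ is concentrated in even degrees on $\mathcal B$.*

2. *$\mathrm{Fil}^nF(X):=R\Gamma(X,\tau_{\ge2n}F)$ is a complete, exhaustive, decreasing filtration of $F(X)$.*

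3. *There are natural equivalences*
$$\begin{aligned}\mathrm{gr}^nT(X)&\simeq\mathcal N^n\widehat\Delta_X\{n\}[2n],\\ \mathrm{gr}^n\mathrm{TC}^-(X)&\simeq\mathcal N^{\ge n}\widehat\Delta_X\{n\}[2n],\\ \mathrm{gr}^n\mathrm{TP}(X)&\simeq\widehat\Delta_X\{n\}[2n].\end{aligned}$$

4. *The maps $\varphi_p$ and $\mathrm{can}$ are filtered. They induce a complete, exhaustive filtration of $\mathrm{TC}(X)$ with*
$$\mathbb Z_p(n)(X):=\mathrm{gr}^n\mathrm{TC}(X)[-2n]\simeq\mathrm{fib}\big(\varphi_p-\mathrm{can}\colon\mathcal N^{\ge n}\widehat\Delta_X\{n\}\to\widehat\Delta_X\{n\}\big).$$

## 2. Earlier work and what is new

For trivial monoids the theorem is due to Bhatt, Morrow and Scholze [BMS]. The proof in [BLPØ2] adapts theirs, and to my knowledge it is the only proof in this generality. Koshikawa and Yao [KY] developed the log quasisyntomic site independently.

Later work computes the resulting theories by saturated descent or root stacks, under additional hypotheses [BLMP1, BLMP2, PØ]. In the non-logarithmic setting, Hahn, Raksit and Wilson [HRW] identify the filtration with the even filtration. Keenan [Kee] extends flat descent for THH to connective ring spectra, using the descent theorem of [BMS] as an input.

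What is new here is the proof of the three substantive steps.

| Step | Proof in [BLPØ2], following [BMS] | Proof here |
|---|---|---|
| Evenness on $\mathcal B$ | Control $L_{X/R}$ for perfectoid $R$ by a purity argument (Lemma 4.16). Compute THH of log quasismooth $R$-algebras (Corollary 6.3). Kan extend the result. | One retraction (Proposition 5). |
| Descent for $T$, TC⁻, TP | Prove descent for $L$, then for all $\wedge^iL$ (Theorem 2.9), then for HH, then for THH. | Direct reduction to the Amitsur complex (Lemma 6). |
| Descent for $\pi_{2n}T$ on $\mathcal B$ | Show that the Bökstedt class acts injectively. Filter $\pi_{2n}T$ by exterior powers of $L_{X/R}$, and apply their descent (§7). | The same Lemma 6. |

None of the intermediate results in the middle column is used, in either its logarithmic or its classical form.

The strategy of descending from $\mathcal B$, and Lemmas 2 and 3, follow [BMS] and [BLPØ2]. We include their proofs. Filtering a tensor product by the Postnikov tower of one factor is a standard device; see for example [BMS, §3] and [Mor, §4]. A Künneth formula for derived pushouts, related to Lemma 1, appears in [Par].

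## 3. Inputs

Besides standard homological algebra, we use four published results. All four are also inputs to the earlier proof.

**(A)** [BMS, Lemma 4.7] Over a ring with bounded $p^\infty$-torsion, a flat module in the sense of §1 is discrete and classically $p$-complete, and has bounded $p^\infty$-torsion.

**(B)** [Kat, Proposition 4.1] A map $M\to N$ of integral monoids is integral and injective if and only if $\mathbb Z[M]\to\mathbb Z[N]$ is flat in the ordinary sense.

**(C)** The HKR filtration [BLPØ1, Theorem 1.1 and Proposition 1.4]. For any $X\to Y$, the $B$-module $\mathrm{HH}(Y/X)$ has a complete decreasing filtration with graded pieces $(\wedge^iL_{Y/X})[i]$, $i\ge0$.

**(D)** Bökstedt periodicity [BMS, Theorem 6.1]. If $R$ is perfectoid, then $\pi_*T(R)=R[u]$ with $|u|=2$.

### Towers

A *convergent tower* for a spectrum $W$ is a tower $W\to\cdots\to W_1\to W_0\to W_{-1}=0$ such that the fibre of $W\to W_j$ is $(j+1)$-connective. Its *layers* are the fibres of $W_j\to W_{j-1}$. Postnikov towers and the tower given by (C) are examples.

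Here is our main example. If $E$ is a connective $\mathbb E_\infty$-ring and $U,W$ are connective $E$-modules, then $U\otimes_EW$ has the convergent tower
$$(\tau_{\le j}U)\otimes_EW,\qquad\text{with layers}\quad(\pi_jU)[j]\otimes_{\pi_0E}(\pi_0E\otimes_EW).\tag{3}$$

Let $\Phi$ be the forgetful functor, $(-)^{hS^1}$ or $(-)^{tS^1}$. We use two elementary facts.

- For an equivariant convergent tower, $\Phi(W)=\lim\Phi(W_j)$. Indeed, homotopy fixed points preserve limits and homotopy orbits preserve connectivity.
- On a discrete spectrum $V$ the circle acts trivially. So $\Phi(V)$ is naturally a product of even shifts of $V$, with homotopy $V$, $V[t]$ or $V[t^{\pm1}]$ respectively, where $|t|=-2$.

In particular, $\Phi$ takes connective $p$-complete spectra to $p$-complete spectra.

## 4. Preliminaries on the site

Let $X\to Y$ be a map with $A\to B$ flat and $h\colon M\to N$ integral. For any map $X\to X'=(A',M')$, put
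$$Y'=Y\otimes_XX'=(B',N')=(B\otimes_AA',\,N\oplus_MM'),$$
using the ordinary pushout of monoids. By (A), this is a pre-log ring in our sense, and it is the pushout among such.

**Lemma 1.** *We have $T(Y)\otimes_{T(X)}T(X')\simeq T(Y')$ and $B'\otimes_BL_{Y/X}\simeq L_{Y'/X'}$.*

*Proof.* First suppose $h$ is injective. The square of rings is a homotopy pushout by construction, and the square of group completions is one by injectivity. The square of monoid rings over $\mathbb Z$ is one by (B). Hence so is the square of monoid rings over $\mathbb S$, since homology detects equivalences of connective spectra. Formulas (1) and (2) are built from these squares by operations that preserve pushouts. This proves the lemma for injective $h$.

An integral map need not be injective; $\mathbb Z\to0$ is an example. To treat the general case, let $K\subset N$ be a subgroup of units that maps to $1\in B$. Apply the injective case to $(B,N)\leftarrow(B,K)\to(B,0)$. The right-hand map is an equivalence on $T$ and $L$, because $B^{\rm rep}K=B^{\rm cy}K$ and $L_{\mathbb Z[K]}=\mathbb Z[K]\otimes K$. Therefore
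$$(B,N)\to(B,N/K)\ \text{ induces equivalences on }T\text{ and }L.\tag{4}$$

For general $h$, put $\widetilde Y=(B,N\oplus M^{\rm gp})$, with $M^{\rm gp}$ mapping to $1\in B$. Map $X$ to $\widetilde Y$ by $m\mapsto(h(m),m)$. This map is injective. It is integral because it is the composite of the summand inclusion $M\to M\oplus M^{\rm gp}$, the automorphism $(m,g)\mapsto(m,m+g)$, and $h\oplus\mathrm{id}$. So the lemma holds for $\widetilde Y$. Both $\widetilde Y\to Y$ and $\widetilde Y\otimes_XX'\to Y'$ are of the form (4), so it holds for $Y$. ∎

Thus covers are stable under base change. By transitivity of $L$, they are stable under composition, and a cover of an object of $\mathcal C$ lies in $\mathcal C$.

Write $Y^k=Y^k_X$ for the $(k+1)$-fold tensor power of $Y$ over $X$, and $B^k$ for its ring. We augment the Čech nerve $Y^\bullet$ by $Y^{-1}=X$. A functor $G$ has *descent* for $X\to Y$ if $G(X)\simeq\operatorname{Tot}G(Y^\bullet)$. The sheaves are the functors with descent for all covers.

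**Lemma 2.** (a) *Every $X\in\mathcal C$ has a cover $X\to Y$ with $Y\in\mathcal B$.*

(b) *For such a cover and any $X\to Z$ with $Z\in\mathcal B$, we have $Y\otimes_XZ\in\mathcal B$. In particular, $Y^k\in\mathcal B$ for $k\ge0$.*

*Proof.* (a) Let $P\to X$ be the tautological surjection from the free $p$-complete pre-log ring on ring variables $x_a$ ($a\in A$) and monoid variables $y_m$ ($m\in M$). Form $P_\infty$ by adjoining compatible $p$-power roots of all the variables. The map $P\to P_\infty$ is faithfully flat on rings, and integral on monoids by (B).

The module $L_P$ is free on the $dx_a$ and $d\log y_m$. Now $P_\infty$ is the completed colimit of copies of $P$ along the map raising each variable to its $p$th power. This map is zero on $L_P/p$, so $L_{P_\infty}=0$. Hence $L_{P_\infty/P}$ is free in degree $1$, and $P\to P_\infty$ is a cover.

Its base change $X\to Y$ is therefore a cover. Both $N$ and $B/pB$ are quotients of their counterparts for $P_\infty$, so $Y$ is semiperfect. The roots of $x_p$ give a map to $B$ from the perfectoid ring $\mathbb Z_p[p^{1/p^\infty}]^\wedge_p$.

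(b) The pushout covers $Z$, so it lies in $\mathcal C$ and receives a map from a perfectoid ring. It is semiperfect because $Y$ and $Z$ are. ∎

**Lemma 3.** *Suppose $G$ has descent for covers between objects of $\mathcal B$. Then its sheafification is the right Kan extension of $G|_{\mathcal B}$. For every cover $X\to Y$ with $Y\in\mathcal B$,*
$$R\Gamma(X,G)\simeq\operatorname{Tot}G(Y^\bullet).$$

*Proof.* Let $G'(X)=\lim_{Z\in\mathcal B_{X/}}G(Z)$ be the Kan extension. It agrees with $G$ on $\mathcal B$. The functor $\mathcal B_{X/}\to\mathcal B_{Y^k/}$ given by $Z\mapsto Y^k\otimes_XZ$ is a left adjoint, so restricting along it does not change limits. Hence
$$G'(X)\simeq\lim_Z\operatorname{Tot}G(Y^\bullet\otimes_XZ)\simeq\operatorname{Tot}G(Y^\bullet).\tag{5}$$

Given any cover $X\to X'$, choose a cover $X'\to Y$ with $Y\in\mathcal B$, and put $W^{a,b}=(Y^b_{X'})^a_X$. For fixed $b$ this is the Čech nerve of $X\to Y^b_{X'}$. For fixed $a$ it is the Čech nerve of $(X')^a_X\to Y^a_X$. Both maps are covers with target in $\mathcal B$. Applying (5) in each direction gives
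$$G'(X)\simeq\operatorname{Tot}_{a,b}G(W^{a,b})\simeq\operatorname{Tot}_aG'\big((X')^a_X\big).$$
So $G'$ is a sheaf.

By (5), every sheaf $H$ satisfies $H\simeq H'$. Thus $\mathrm{Map}(G,H)=\mathrm{Map}(G|_{\mathcal B},H|_{\mathcal B})=\mathrm{Map}(G',H)$, and $G'$ is the sheafification of $G$. ∎

## 5. Evenness by a retraction

Call a connective module *even-flat* if its odd homotopy groups vanish and its even homotopy groups are flat. Even-flat modules are closed under retracts and extensions. Hence a module is even-flat if it has a convergent tower with even-flat layers. By (3) and (A), they are also closed under tensoring with a flat module.

**Lemma 4.** *If $Y$ is semiperfect and $L_{Y/X}$ has Tor-amplitude in $[0,1]$, then $\mathrm{HH}(Y/X)$ is even-flat over $B$.*

*Proof.* The module $\pi_0(L_{Y/X}\otimes_BB/pB)$ is generated by the elements $db$ and $d\log n$. These vanish, since $b$ is a $p$th power modulo $p$ and $n\in pN$. So $L_{Y/X}\otimes_BB/pB=V[1]$ with $V$ flat over $B/pB$.

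Now $\wedge^i(V[1])\simeq\Gamma^i(V)[i]$ by [Ill, I.4.3.2.1], and the divided power $\Gamma^i(V)$ is flat by Lazard's theorem. By (A), the $i$th graded piece in (C) is a flat module placed in degree $2i$. ∎

**Proposition 5.** *If $X\in\mathcal B$, then $T(X)$ is even-flat over $A$.*

*Proof.* Choose a map $R\to A$ with $R$ perfectoid, and put
$$E=T(\mathbb Z_p)\otimes_{\mathbb Z_p}R.$$
The maps $T(\mathbb Z_p)\to T(R)$ and $R\to T(R)$ agree on $\mathbb Z_p$ by naturality. They give ring maps $E\to T(R)\to T(X)$. The unit and multiplication maps
$$T(X)\longrightarrow T(R)\otimes_ET(X)\longrightarrow T(X)$$
exhibit $T(X)$ as an $A$-linear retract of the middle term. It suffices to show that the middle term is even-flat.

We have $\pi_0E=R=\mathbb Z_p\otimes_{T(\mathbb Z_p)}E$, and therefore
$$\pi_0E\otimes_ET(X)=\mathbb Z_p\otimes_{T(\mathbb Z_p)}T(X)=\mathrm{HH}(X/\mathbb Z_p).$$
By (D), the nonzero layers of the tower (3) for $T(R)\otimes_ET(X)$ are the modules $\mathrm{HH}(X/\mathbb Z_p)[2j]$, $j\ge0$. These are even-flat by Lemma 4. ∎

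## 6. Descent from the Amitsur complex

Call an augmented cosimplicial spectrum $G^\bullet$ *exact* if the complex
$$0\to\pi_iG^{-1}\to\pi_iG^0\to\pi_iG^1\to\cdots$$
is exact for every $i$. When all the $G^k$ are discrete, this is equivalent to $G^\bullet$ being a limit diagram.

**Lemma 6.** *Let $X\to Y$ be a cover, and let $V$ be a discrete $A$-module that is flat or killed by $p$. Then $V\otimes_{T(X)}T(Y^\bullet)$ is exact.*

*Proof.* Put $C=\mathrm{HH}(Y/X)$. By Lemma 1,
$$V\otimes_{T(X)}T(Y^\bullet)=V\otimes_AC^{\otimes_A(\bullet+1)}.$$
The maps $B\to T(Y)\to B$ are compatible with $A\to T(X)\to A$, so they induce maps of $A$-algebras
$$B\longrightarrow C\longrightarrow B.$$

Any two algebra maps $f,g$ with the same source and target induce homotopic maps of Čech nerves. The cosimplicial homotopy consists of the maps $f^{\otimes r}\otimes g^{\otimes(k+1-r)}$ in degree $k$. We need this only in the homotopy category of $\mathbb E_\infty$-$A$-algebras, where $\otimes_A$ is the coproduct.

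Since $B$ and $C$ map to each other, their Čech nerves are thus homotopy equivalent under $A$. Applying $\pi_i(V\otimes_A-)$ gives chain homotopy equivalent complexes. So it suffices to show that $V\otimes_AB^\bullet$ is exact.

If $pV=0$, this is the Amitsur complex of $V$ for the faithfully flat map $A/pA\to B/pB$, which is exact. If $V$ is flat, the terms are discrete by (A), so we must show that they form a limit diagram. This can be checked modulo $p$. There it follows from the first case, applied to the two homotopy groups of the cofibre $V/p$. ∎

**Proposition 7.** *Let $X\to Y$ be a cover.*

(a) *$T$, $\mathrm{TC}^-$ and $\mathrm{TP}$ have descent for $X\to Y$.*

(b) *If $X,Y\in\mathcal B$, then so does each $\pi_{2n}T$.*

*Proof.* (a) Let $\Phi$ be as in §3. If $G^\bullet$ is exact, connective and $S^1$-equivariant, then $\Phi(G^\bullet)$ is a limit diagram. Indeed, the Postnikov tower reduces this to discrete $G^\bullet$, and then $\Phi(G^\bullet)$ is a product of shifts of $G^\bullet$.

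Apply (3) to
$$T(Y^\bullet)/p=(T(X)/p)\otimes_{T(X)}T(Y^\bullet).$$
This gives an equivariant convergent tower. The groups $\pi_j(T(X)/p)$ are killed by $p$, because the underlying spectrum of $T(X)$ is a $\mathbb Z$-module. So the layers are exact by Lemma 6, and $\Phi$ takes each layer to a limit diagram. Passing to extensions and then to the limit shows that $\Phi(T(Y^\bullet))/p$ is a limit diagram. By $p$-completeness, so is $\Phi(T(Y^\bullet))$.

(b) Apply (3) instead to $T(Y^\bullet)=T(X)\otimes_{T(X)}T(Y^\bullet)$. By Proposition 5 the nonzero layers are
$$V_j[2j]\otimes_A\mathrm{HH}(Y^\bullet/X),\qquad V_j=\pi_{2j}T(X)\text{ flat}.$$
They are exact by Lemma 6. They are termwise even, because by Lemma 4 each $\mathrm{HH}(Y^k/X)$ is even-flat over $B^k$, hence over $A$.

The long exact homotopy sequences of the tower therefore break into short exact sequences of complexes. By induction every stage is exact. By convergence $T(Y^\bullet)$ is exact, which is the claim. ∎

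## 7. Proof of the theorem

**Part (1).** Covers by objects of $\mathcal B$ exist by Lemma 2, and $T$ is even on $\mathcal B$ by Proposition 5. Apply $(-)^{hS^1}$ or $(-)^{tS^1}$ to the Postnikov tower of a connective even spectrum. The resulting layers are even, so the transition maps are surjective on homotopy groups, and the limit is even. Thus $\mathrm{TC}^-$ and TP are even on $\mathcal B$.

**The homotopy groups on $\mathcal B$.** Put
$$\mathcal O\{n\}=\pi_{2n}\mathrm{TP},\qquad\mathcal N^{\ge j}\mathcal O\{n\}=\pi_{2n}\big((\tau_{\ge2j}T)^{tS^1}\big).$$
On $\mathcal B$, the argument just given shows that this is a complete filtration of $\mathcal O\{n\}$ by subgroups. It is the multiplicative filtration of the degenerate Tate spectral sequence, and
$$\mathcal N^j\mathcal O\{n\}=\pi_{2j}T\cdot t^{\,j-n}.\tag{6}$$
We have natural identifications on $\mathcal B$:
$$\pi_{2n}T=\mathcal N^n\mathcal O\{n\},\qquad\pi_{2n}\mathrm{TC}^-=\mathcal N^{\ge n}\mathcal O\{n\},\qquad\pi_{2n}\mathrm{TP}=\mathcal O\{n\}.\tag{7}$$
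Only the middle one needs comment. Both maps in
$$T^{hS^1}\longleftarrow(\tau_{\ge2n}T)^{hS^1}\longrightarrow(\tau_{\ge2n}T)^{tS^1}$$
are isomorphisms on $\pi_{2n}$. Indeed, the cofibre of the first lies in degrees $<2n$, and the fibre $\Sigma(\tau_{\ge2n}T)_{hS^1}$ of the second lies in degrees $>2n$. The same connectivity estimate shows that the fixed point and Tate filtrations agree on $\pi_0\mathrm{TC}^-=\mathcal O\{0\}$.

Descent is preserved by extensions and limits. So Proposition 7(b), formula (6) and completeness show that each $\mathcal N^{\ge j}\mathcal O\{n\}$ has descent for covers in $\mathcal B$. By (7) the same holds for each $\pi_{2n}F$. It then holds for $\tau_{\ge2n}F=\lim_m\tau_{[2n,2m]}F$. Lemma 3 applies to all these functors.

**Part (2).** By Proposition 7(a), $F$ is a sheaf, so there are natural maps $\mathrm{Fil}^nF\to F$. Choose a cover $X\to Y$ with $Y\in\mathcal B$. Then
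$$\mathrm{Fil}^nF(X)=\operatorname{Tot}\tau_{\ge2n}F(Y^\bullet),\qquad F(X)=\operatorname{Tot}F(Y^\bullet).$$
Limits commute with Tot, so $\lim_n\mathrm{Fil}^nF(X)=0$. The cofibre of $\mathrm{Fil}^nF(X)\to F(X)$ is $\operatorname{Tot}\tau_{<2n}F(Y^\bullet)$. It lies in degrees $<2n$, so its colimit as $n\to-\infty$ vanishes. The filtration is therefore complete and exhaustive.

**Part (3).** By part (1), $\mathrm{gr}^nF(X)=R\Gamma(X,\pi_{2n}F)[2n]$. In view of (7) and Lemma 3, it remains to identify the filtered object $D_n:=R\Gamma(X,\mathcal O\{n\})$ with $\widehat\Delta_X\{n\}$.

We have $D_0=\widehat\Delta_X$ and $D_1=\widehat\Delta_X\{1\}$. Each $D_n$ is complete, being a totalization of complete filtered objects. By (6), its associated graded is free of rank one over that of $D_0$, on the generator $t^{-n}$. Hence the multiplication maps
$$D_m\,\widehat\otimes_{D_0}\,D_n\longrightarrow D_{m+n}$$
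are equivalences on associated gradeds, and so are equivalences of complete filtered modules. Thus $D_1$ is invertible, and $D_n=D_1^{\otimes n}=\widehat\Delta_X\{n\}$ for all $n\in\mathbb Z$, naturally in $X$.

If $X$ lies over a perfectoid ring $R$, a lift of $t$ to $\pi_{-2}\mathrm{TP}(R)$ trivializes all the $D_n$ by the same argument. So the twist agrees with the twist by $A_{\inf}(R)\{n\}=\pi_{2n}\mathrm{TP}(R)$ used in [BLPØ2].

**Part (4).** Apply $R\Gamma(X,\tau_{\ge2n}(-))$ to the natural transformations $\varphi_p$ and $\mathrm{can}$. Let $\mathrm{Fil}^n\mathrm{TC}(X)$ be the fibre of their difference. Fibres of spectra commute with limits, colimits and passage to graded pieces, so the claims follow from parts (2) and (3). ∎

## 8. Complement: the deformation to ordinary Hochschild homology

The deformation theorem [BLPØ2, Theorem 1.6] also follows quickly from (4).

Let $(S,Q)\in\mathcal B$, and let $R\to S$ be a map from a perfectoid ring. Let $Q^\flat=\lim_{\times p}Q$, which surjects onto $Q$. Let $\widetilde Q=Q\times_{Q^{\rm gp}}(Q^\flat)^{\rm gp}$ be the repletion of this surjection, and let $R\langle\widetilde Q\rangle$ be the $p$-completed monoid ring.

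**Proposition 8.** *There is a cofibre sequence*
$$T(S,Q)[2]\xrightarrow{\ u\ }T(S,Q)\longrightarrow\mathrm{HH}(S/R\langle\widetilde Q\rangle).$$

*Proof.* The monoid $Q$ is the quotient of $\widetilde Q$ by the subgroup of units $\ker((Q^\flat)^{\rm gp}\to Q^{\rm gp})$. So $T(S,Q)=T(S,\widetilde Q)$ by (4).

The group $\widetilde Q^{\rm gp}=(Q^\flat)^{\rm gp}$ is uniquely $p$-divisible, so its classifying space has the mod $p$ homology of a point. Formula (1) therefore gives
$$T(S,Q)=\mathrm{THH}(S)\otimes_{\mathrm{THH}(\mathbb S[\widetilde Q])}\mathbb S[\widetilde Q].$$
By (D), the cofibre of $u$ is
$$R\otimes_{T(R)}T(S,Q)=\mathrm{THH}(S)\otimes_{\mathrm{THH}(R\langle\widetilde Q\rangle)}R\langle\widetilde Q\rangle=\mathrm{HH}(S/R\langle\widetilde Q\rangle).\qquad∎$$
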